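\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bvec}{\overleftarrow}
\newcommand{\Lused}{L^{\bvec \Gamma}}
\newcommand{\muv}{\mu^{\bvec v}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}

\numberwithin{equation}{section}

\begin{document}

\title[Invariant measures for graph towers: a short proof]
{Graph towers and their invariant measures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'edaride, Hilion and Lustig have shown that the invariant measures on the used lamination of an expanding graph tower are exactly the measures defined by vector towers. We give a short proof of this theorem, including the formula for cylinder measures and an error estimate. The proof needs no weight towers, no blown-up graphs and no ergodic theorem. Its main point is that a vector tower defines a given measure as soon as its occurrence counts stay below that measure and its total mass is correct. This also describes the set of all such vector towers, as an inverse limit of polytopes.
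\end{abstract}

\subjclass[2020]{Primary 37B10, Secondary 20F65, 37A05}
\keywords{Graph towers, vector towers, invariant measures, laminations, $S$-adic subshifts}

\maketitle

\section{Introduction}
\label{introduction}

This note concerns a theorem that belongs both to symbolic dynamics and to the theory of currents on free groups. Its subject is a {\em graph tower}
$$
\bvec \Gamma: \quad \ldots \longrightarrow \Gamma_2 \overset{f_{1,2}}{\longrightarrow} \Gamma_1 \overset{f_{0,1}}{\longrightarrow} \Gamma_0 \, ,
$$
in which every edge $e$ of the finite graph $\Gamma_n$ is sent down to a reduced path $f_n(e)$ in $\Gamma_0$. When these paths grow long, their subpaths generate a lamination $\Lused$. Every $S$-adic subshift with an everywhere growing directive sequence is encoded by such a tower. A {\em vector tower} on $\bvec \Gamma$ is a sequence of non-negative vectors $\vec v_n$, indexed by the edges of $\Gamma_n$, in which each term is the image of the next one under the transition matrix.

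Here is a short form of the main result of \cite{BHL1}. The full statement is Theorem \ref{main} below.

\begin{thm}[B\'edaride--Hilion--Lustig]
\label{main-short}
For an expanding graph tower $\bvec \Gamma$, vector towers define invariant measures on $\Lused$, and they define all of them. The measure of a cylinder can be computed to any given accuracy from finitely many levels.
\end{thm}

The original proof takes up sections 4--9 of \cite{BHL1}. It passes through ``weight towers'', which live on subdivided graphs whose vertices have been blown up. The purpose of this note is to replace it by a counting argument of less than two pages. Everything rests on the sums
$$
\sum_e \vec v_n(e) \, |f_n(e)|_\gamma \, ,
$$
where $|f_n(e)|_\gamma$ is the number of occurrences of the path $\gamma$ in $f_n(e)$.

\subsection*{From vector towers to measures}
These sums increase with $n$, and they satisfy the Kirchhoff rules up to an error that tends to $0$. Hence their limit is an invariant measure.

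\subsection*{From measures to vector towers}
Given a measure $\mu$, we do not try to reproduce its values. We only ask that the above sums be {\em at most} $\mu(C_\gamma)$, and that the total mass be that of $\mu$. At a single level, such a vector is found by packing the paths $f_n(e)$ into long paths of the lamination. The two conditions are inherited by all lower levels, so compactness gives a vector tower. Its measure is dominated by $\mu$ and has the same mass, hence it is $\mu$.

\bigskip

{\it The theorem itself, and several ingredients of the proof below, are due to B\'edaride, Hilion and Lustig. Related results, for letter frequencies or for settings in which leaves lift uniquely, are found in \cite{BD, BKMS, FS, NPR}. Section \ref{comparison} says what has been borrowed.}

\medskip
\noindent
{\em Organization of the paper:}
Section \ref{results} contains the definitions, the precise statements and a comparison with earlier work. The proof is given in \S\ref{towers-to-measures} and \S\ref{measures-to-towers}; apart from elementary compactness, it relies only on Kolmogorov's extension theorem. In \S\ref{discussion} we add some complements, which are not needed for the proof.

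\section{Statement of results}
\label{results}

\subsection{The set-up}
\label{set-up}

\subsubsection{Edge paths and words}

Let $E$ be the set of oriented edges of a finite graph, with the involution $e \mapsto \bar e$ that reverses orientations. We treat $E$ as an alphabet, and denote by $E^*$ the set of finite words over $E$. Edge paths are particular words, and a path is {\em reduced} if it has no subword $e \bar e$. Cancellations are never performed. For $w = e_1 \ldots e_r$ we put $|w| = r$ and $\bar w = \bar e_r \ldots \bar e_1$.

The letter $\gamma$ always denotes a non-empty word, and $|w|_\gamma$ is the number of (possibly overlapping) occurrences of $\gamma$ as a subword of $w$. Note that $|\bar w|_{\gamma} = |w|_{\bar \gamma}$.

\subsubsection{Invariant measures}

The space $E^\Z$ carries the shift and the inversion $(x_i)_{i} \mapsto (\bar x_{1-i})_{i}$. An {\em invariant measure} is a finite Borel measure $\mu$ on $E^\Z$ that is preserved by both. Its total mass is denoted by $\|\mu\|$. The {\em cylinder} $C_\gamma$ is the set of all $x \in E^\Z$ with $x_1 \ldots x_{|\gamma|} = \gamma$, and we abbreviate $\mu(\gamma) := \mu(C_\gamma)$. The cylinders of a fixed length partition $E^\Z$, so that
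\begin{equation}
\label{total-mass}
\sum_{|\gamma| = \ell} \mu(\gamma) = \|\mu\| \qquad \text{for every } \ell \geq 1 \, .
\end{equation}
We use Kolmogorov's extension theorem (see \cite{Wa}, Chapter 0 and \S 1.1) in the following form.

\begin{fact}
\label{Kolmogorov}
A non-negative function $\gamma \mapsto \mu(\gamma)$ comes from an invariant measure if and only if it satisfies $\mu(\bar \gamma) = \mu(\gamma)$ and the Kirchhoff rules
$$
\mu(\gamma) = \sum_{a \in E} \mu(\gamma a) = \sum_{a \in E} \mu(a \gamma) \, .
$$
This measure is unique.
\end{fact}

\subsubsection{Graph towers and vector towers}

The next two definitions are those of \cite{BHL1}.

\begin{defn}
\label{graph-tower}
A {\em graph tower} $\bvec \Gamma$ consists of finite graphs $\Gamma_n$ $(n \geq 0)$, with non-empty sets $E_n$ of oriented edges, and of maps $f_{m,n}: \Gamma_n \to \Gamma_m$ $(m \leq n)$. These maps send vertices to vertices and edges to non-trivial reduced edge paths, and they satisfy $f_{n,n} = \mathrm{id}$ and $f_{k,m} \circ f_{m,n} = f_{k,n}$. We put
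$$
f_n := f_{0,n} \qquad \text{and} \qquad \beta_n := \min_{e \in E_n} |f_n(e)| \, .
$$
A word over $E_0$ is {\em used} if, for infinitely many $n$, it is a subword of $f_n(e)$ for some $e \in E_n$. The {\em used lamination} $\Lused$ is the set of all $x \in E_0^\Z$ whose finite subwords are all used. We denote by $\cM$ the set of invariant measures carried by $\Lused$.
\end{defn}

Used words are reduced paths, so $\Lused$ consists of biinfinite reduced paths in $\Gamma_0$. Its complement is the countable union of all shifts of the cylinders $C_\gamma$ with $\gamma$ not used. Hence an invariant measure $\mu$ satisfies:
\begin{equation}
\label{support}
\mu \in \cM \quad \Longleftrightarrow \quad \text{every $\gamma$ with $\mu(\gamma) > 0$ is used.}
\end{equation}
We extend $f_{m,n}$ by concatenation to a map $E_n^* \to E_m^*$, which commutes with $w \mapsto \bar w$.

\begin{defn}
\label{vector-tower}
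A {\em vector on $\Gamma_n$} is a function $\vec u: E_n \to \R_{\geq 0}$ with $\vec u(\bar e) = \vec u(e)$ for all $e$. For $m \leq n$ it determines a vector $M_{m,n} \vec u$ on $\Gamma_m$, by
$$
(M_{m,n} \vec u)(a) := \sum_{e \in E_n} \vec u(e) \, |f_{m,n}(e)|_a \qquad (a \in E_m) \, .
$$
A {\em vector tower} is a sequence $\bvec v = (\vec v_n)_{n \geq 0}$ of vectors $\vec v_n$ on $\Gamma_n$ with $\vec v_m = M_{m,n} \vec v_n$ for all $m \leq n$. We denote by $\cV$ the set of vector towers.
\end{defn}

If one keeps one orientation of each edge, then $M_{m,n}$ becomes the transition matrix $M(f_{m,n})$ of \cite{BHL1}. In particular $M_{k,m} M_{m,n} = M_{k,n}$.

\begin{convention}
\label{expanding}
In \cite{BHL1} a tower with $\beta_n \to \infty$ is called {\em strongly expanding}. A tower is {\em expanding} if it becomes strongly expanding when certain ``inessential'' vertices of valence $2$ are erased from the levels $n \geq 1$. The used lamination, the vector towers and the cylinder formula then refer to the long edges that remain (\cite{BHL1}, Definitions 5.6 and 9.1, Proposition 9.4, Remark 9.6). The theorem for an expanding tower is thus the theorem for the associated strongly expanding one. Accordingly we suppose these vertices erased, and {\em from now on we assume $\beta_n \to \infty$}.
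\end{convention}

\subsection{The results}
\label{the-results}

For a vector $\vec u$ on $\Gamma_n$ and a word $\gamma$ over $E_0$, we define the {\em occurrence count} and the {\em mass}
$$
S_n(\vec u, \gamma) := \sum_{e \in E_n} \vec u(e) \, |f_n(e)|_\gamma
\qquad \text{and} \qquad
\|\vec u\|_n := \sum_{e \in E_n} \vec u(e) \, |f_n(e)| = \sum_{a \in E_0} S_n(\vec u, a) \, .
$$
The following is Theorem 2.9 of \cite{BHL1}, together with the monotonicity and the error control announced there in Remark 2.10.

\begin{thm}
\label{main}
Let $\bvec \Gamma$ be an expanding graph tower.
\begin{enumerate}
\item Each $\bvec v \in \cV$ determines a measure $\muv \in \cM$.
\item Each $\mu \in \cM$ is equal to $\muv$ for at least one $\bvec v \in \cV$.
\item The map $\bvec v \mapsto \muv$ respects linear combinations with non-negative coefficients.
\item For each $\bvec v \in \cV$ and each $\gamma$, the sequence $S_n(\vec v_n, \gamma)$ is non-decreasing and converges to $\muv(C_\gamma)$. More precisely,
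$$
0 \, \leq \, \muv(C_\gamma) - S_n(\vec v_n, \gamma) \, \leq \, (|\gamma| - 1) \sum_{e \in E_n} \vec v_n(e) \, \leq \, \frac{|\gamma| - 1}{\beta_n} \, \|\vec v_0\|_0 \, .
$$
\end{enumerate}
\end{thm}

The tool for part (2) is the following set.

\begin{defn}
\label{polytope}
For $\mu \in \cM$ and $n \geq 0$, let $K_n(\mu)$ be the set of vectors $\vec u$ on $\Gamma_n$ that satisfy
$$
\|\vec u\|_n = \|\mu\| \qquad \text{and} \qquad S_n(\vec u, \gamma) \leq \mu(\gamma) \quad \text{for all } \gamma \, .
$$
\end{defn}

We will see that each $K_n(\mu)$ is non-empty and compact, and that the vector towers $\bvec v$ with $\muv = \mu$ are precisely the points of the inverse limit of the $K_n(\mu)$ (Lemma \ref{packing} and Proposition \ref{fibre}).

\subsection{Comparison with earlier work}
\label{comparison}

Frank and Sadun (\cite{FS}, \S 3) describe the invariant measures of recognizable van Hove fusion tilings by compatible sequences of supertile frequencies. They obtain patch frequencies as limits of counts inside supertiles, and our \S\ref{towers-to-measures} follows the same pattern. Similar descriptions are given by Bezuglyi, Kwiatkowski, Medynets and Solomyak \cite{BKMS} for Bratteli diagrams, and by Namazi, Pettet and Reynolds \cite{NPR} for towers of homotopy equivalences. In these settings a point has a well-defined lift to each level, and $\vec v_n$ can be read off from the lifts. For a general graph tower, lifts are not unique. Berth\'e and Delecroix (\cite{BD}, Theorem 5.7) do not assume unique lifts, and describe the letter frequencies of the invariant measures of an $S$-adic subshift.

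The only proof of Theorem \ref{main} in full generality that we know of is the one in \cite{BHL1}; the later papers \cite{BHL2, BHL3} quote it from there. From that proof we keep the sums $S_n$ and their monotonicity (Remark 9.5 there), the fact that $\sum_e \vec v_n(e) \to 0$ (Remark 9.2), and the idea of averaging over chosen lifts of all paths of a large length and then using compactness (Lemma 8.1 and Proposition 8.2).

The difference lies in what has to be verified. In \cite{BHL1} each level must reproduce the measures of short cylinders {\em exactly}. This requires weights on ``local edges'', which account for the occurrences of $\gamma$ that straddle two paths $f_n(e)$. These weights must satisfy switch conditions and their own compatibility equations. Separate arguments then locate the support of the measure and rebuild the local weights from a vector tower. With the inequalities of Definition \ref{polytope} the straddling occurrences can simply be dropped, and none of these steps arises. Equality is recovered only once, at the end, from the total mass.

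\section{Invariant measures via vector towers}
\label{towers-to-measures}

For any word $p \in E_n^*$, the word $f_n(p)$ is a concatenation of {\em blocks} $f_n(e)$, one for each letter $e$ of $p$. By counting only those occurrences of $\gamma$ that lie inside a block, and by adding up the lengths of the blocks, we get
\begin{equation}
\label{blocks}
\sum_{e \in E_n} |p|_e \, |f_n(e)|_\gamma \leq |f_n(p)|_\gamma
\qquad \text{and} \qquad
\sum_{e \in E_n} |p|_e \, |f_n(e)| = |f_n(p)| \, .
\end{equation}

\begin{lem}
\label{push-down}
For $m \leq n$, any vector $\vec u$ on $\Gamma_n$ and any $\gamma$, one has
$$
S_m(M_{m,n} \vec u, \gamma) \leq S_n(\vec u, \gamma)
\qquad \text{and} \qquad
\|M_{m,n} \vec u\|_m = \|\vec u\|_n \, .
$$
\end{lem}

\begin{proof}
Apply (\ref{blocks}) at level $m$ to the word $p = f_{m,n}(e)$, for which $f_m(p) = f_n(e)$. Then multiply by $\vec u(e)$ and sum over $e \in E_n$.
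\end{proof}

In particular, all terms of a vector tower $\bvec v$ have the same mass, which we denote by $\|\bvec v\|$.

\begin{prop}
\label{construction}
For each $\bvec v \in \cV$ there is a unique measure $\muv \in \cM$ with
\begin{equation}
\label{limit}
\muv(\gamma) = \lim_{n \to \infty} S_n(\vec v_n, \gamma) \qquad \text{for all } \gamma \, .
\end{equation}
Its total mass is $\|\bvec v\|$, and it satisfies statement {\rm (4)} of Theorem \ref{main}.
\end{prop}

\begin{proof}
Write $S_n(\gamma) := S_n(\vec v_n, \gamma)$. This sequence is non-decreasing by Lemma \ref{push-down}, and it is bounded by $\|\bvec v\|$. Let $\muv(\gamma)$ be its limit. We also note that
$$
\delta_n := \sum_{e \in E_n} \vec v_n(e) \, \leq \, \frac{\|\bvec v\|}{\beta_n} \, \longrightarrow \, 0 \, .
$$

An occurrence of $\gamma$ in a word $w$ is followed by a letter, unless it is a suffix of $w$. Hence $0 \leq |w|_\gamma - \sum_a |w|_{\gamma a} \leq 1$, and therefore
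$$
0 \, \leq \, S_n(\gamma) - \sum_{a \in E_0} S_n(\gamma a) \, \leq \, \delta_n \, .
$$
The same holds with $a \gamma$ in place of $\gamma a$. So $\muv$ satisfies the Kirchhoff rules. Replacing $e$ by $\bar e$ in the sum shows $S_n(\bar \gamma) = S_n(\gamma)$. By Fact \ref{Kolmogorov}, $\muv$ comes from a unique invariant measure. If $\gamma$ is not used, then $S_n(\gamma) = 0$ for all large $n$, so that $\muv \in \cM$ by (\ref{support}). Since $\sum_a S_n(a) = \|\bvec v\|$ for all $n$, the total mass of $\muv$ is $\|\bvec v\|$.

For the error estimate, any word $w$ satisfies $\sum_{|\gamma| = \ell} |w|_\gamma \geq |w| - (\ell - 1)$. Together with (\ref{total-mass}) this gives
$$
\sum_{|\gamma| = \ell} \big( \muv(\gamma) - S_n(\gamma) \big) \, \leq \, \|\bvec v\| - \big( \|\bvec v\| - (\ell - 1) \delta_n \big) \, = \, (\ell - 1) \, \delta_n \, .
$$
All terms on the left are non-negative, so each of them obeys this bound.
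\end{proof}

\section{Vector towers through invariant measures}
\label{measures-to-towers}

Throughout this section we fix $\mu \in \cM$.

\begin{lem}
\label{packing}
For every $n \geq 0$ the set $K_n(\mu)$ is compact and non-empty.
\end{lem}

\begin{proof}
Let $D$ be the set of vectors $\vec u$ on $\Gamma_n$ with $S_n(\vec u, \gamma) \leq \mu(\gamma)$ for all $\gamma$. This set is closed, and its elements satisfy
$$
\vec u(e) \, \leq \, \|\vec u\|_n \, = \, \sum_{a \in E_0} S_n(\vec u, a) \, \leq \, \|\mu\| \, .
$$
Thus $D$ and its closed subset $K_n(\mu)$ are compact, and it suffices to find vectors in $D$ with mass arbitrarily close to $\|\mu\|$.

Let $R := \max_{e \in E_n} |f_n(e)|$ and let $k > 2R$. Consider any word $w$ of length $k$ with $\mu(w) > 0$. It is used, so it occurs in $f_N(d) = f_n(f_{n,N}(d))$ for some $N \geq n$ and $d \in E_N$. Thus $w$ occurs in a concatenation of blocks $f_n(e)$ with $e \in E_n$. Discarding the incomplete blocks at the two ends of this occurrence, we obtain a word $p_w \in E_n^*$ such that
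$$
f_n(p_w) \text{ is a subword of } w \qquad \text{and} \qquad |f_n(p_w)| \geq k - 2R \, .
$$
With sums taken over all such $w$, we define a vector on $\Gamma_n$ by
$$
\vec u(e) := \frac{1}{2k} \sum_w \mu(w) \, \big( |p_w|_e + |\overline{p_w}|_e \big) \, .
$$
From (\ref{blocks}) and $\mu(\bar w) = \mu(w)$ we get
$$
S_n(\vec u, \gamma) \, \leq \, \frac{1}{2k} \sum_w \mu(w) \, \big( |w|_\gamma + |\bar w|_\gamma \big) \, = \, \frac{1}{k} \sum_w \mu(w) \, |w|_\gamma \, \leq \, \mu(\gamma) \, .
$$
For the last step, note that there are at most $k$ positions for $\gamma$ in a word of length $k$. By shift invariance, the words $w$ that carry $\gamma$ at a given position have total measure $\mu(\gamma)$.

Hence $\vec u \in D$. Moreover, (\ref{blocks}) and (\ref{total-mass}) give
$$
\|\vec u\|_n \, = \, \frac{1}{k} \sum_w \mu(w) \, |f_n(p_w)| \, \geq \, \Big( 1 - \frac{2R}{k} \Big) \|\mu\| \, ,
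$$
which tends to $\|\mu\|$ as $k \to \infty$.
\end{proof}

\begin{prop}
\label{fibre}
{\rm (1)} There is a vector tower $\bvec v$ with $\vec v_n \in K_n(\mu)$ for all $n$.

\smallskip
\noindent
{\rm (2)} A vector tower $\bvec v$ has this property if and only if $\muv = \mu$.
\end{prop}

\begin{proof}
(1) By Lemma \ref{push-down}, the map $M_{m,n}$ sends $K_n(\mu)$ into $K_m(\mu)$. In the compact space $\prod_n K_n(\mu)$, consider for each $N$ the closed set of sequences $(\vec v_n)_{n \geq 0}$ with $\vec v_m = M_{m,N} \vec v_N$ for all $m \leq N$. These sets decrease with $N$, and they are non-empty by Lemma \ref{packing}. Any point of their intersection is a vector tower as required.

\smallskip
\noindent
(2) If $\vec v_n \in K_n(\mu)$ for all $n$, then (\ref{limit}) gives $\muv(\gamma) \leq \mu(\gamma)$ for all $\gamma$. Summed over all $\gamma$ of a fixed length, the two sides give the same number $\|\bvec v\| = \|\mu\|$. Hence each of these inequalities is an equality, and $\muv = \mu$. The converse is contained in Proposition \ref{construction}.
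\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statements (1) and (4) are Proposition \ref{construction}, and statement (2) is Proposition \ref{fibre}. Statement (3) holds because the right hand side of (\ref{limit}) is linear in $\bvec v$.
\end{proof}

\section{Complements and discussion}
\label{discussion}

\subsection{The sets $K_n(\mu)$}

Since $S_n(\vec u, \gamma) = 0$ when $\gamma$ is longer than every block $f_n(e)$, only finitely many of the inequalities in Definition \ref{polytope} matter. So $K_n(\mu)$ is a polytope, and Proposition \ref{fibre} can be written as
$$
\{ \bvec v \in \cV \mid \muv = \mu \} \, = \, \varprojlim K_n(\mu) \, .
$$
This set need not be a point. Let $\Gamma_0$ be a single loop $c$, and for $n \geq 1$ let $\Gamma_n$ be a wedge of two loops $a$ and $b$. Let $f_{0,1}$ send both $a$ and $b$ to $cc$, and let all other $f_{n,n+1}$ be given by $a \mapsto aa$, $b \mapsto bb$. For $\mu \neq 0$ and $n \geq 1$, the polytope $K_n(\mu)$ is the segment $\vec u(a) + \vec u(b) = 2^{-n} \mu(c)$, and the inverse limit is again a segment.

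\subsection{Exact values of cylinder measures}

The local weights of \cite{BHL1} also serve to compute cylinder measures exactly (Remark 2.10 (3) there, and \cite{BHL2}, \S 3.3). This formula can be recovered afterwards by the same kind of counting.

\begin{prop}
\label{exact}
Let $\bvec v \in \cV$. For any $e, e' \in E_n$ the limit
$$
\omega_n(ee') := \lim_{N \to \infty} \sum_{d \in E_N} \vec v_N(d) \, |f_{n,N}(d)|_{ee'}
$$
exists and is at most $\min(\vec v_n(e), \vec v_n(e'))$. If $|\gamma| \leq \beta_n + 1$, then
$$
\muv(\gamma) = S_n(\vec v_n, \gamma) + \sum_{e, e' \in E_n} \omega_n(ee') \, c_\gamma(e,e') \, ,
$$
where $c_\gamma(e,e') := |f_n(ee')|_\gamma - |f_n(e)|_\gamma - |f_n(e')|_\gamma$.
\end{prop}

\begin{proof}
The sums are non-decreasing in $N$ by Lemma \ref{push-down}, applied to the tower with the levels below $n$ removed. The bound follows from $|p|_{ee'} \leq \min(|p|_e, |p|_{e'})$.

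If $|\gamma| \leq \beta_n + 1$, then an occurrence of $\gamma$ in $f_n(p)$ meets at most two blocks. Hence
$$
|f_n(p)|_\gamma = \sum_{e} |p|_e \, |f_n(e)|_\gamma + \sum_{e,e'} |p|_{ee'} \, c_\gamma(e,e') \, .
$$
Put $p = f_{n,N}(d)$, multiply by $\vec v_N(d)$, sum over $d \in E_N$, and let $N \to \infty$.
\end{proof}

\subsection{Legal laminations and $S$-adic subshifts}

\begin{rem}
In \S\ref{measures-to-towers} the hypothesis $\mu \in \cM$ served only to ensure the following: for each $n$, every word of positive measure occurs in $f_n(p)$ for some $p \in E_n^*$. Any invariant measure with this property is therefore of the form $\muv$, and so it is carried by $\Lused$. This applies to all invariant measures on the ``infinitely legal'' lamination of \cite{BHL1}, Definition 5.6, which may be larger than $\Lused$.
\end{rem}

\begin{rem}
The proof treats the graphs only as alphabets with an involution. Now omit the involution throughout, and in Lemma \ref{packing} put $\vec u(e) := \frac{1}{k} \sum_w \mu(w) \, |p_w|_e$. The same text then proves the $S$-adic form of the theorem (\cite{BHL2}, Theorem 3.2), for any everywhere growing directive sequence of non-erasing morphisms between free monoids over finite alphabets.
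\end{rem}

\end{document}
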